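\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\SSS}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Moduli of elliptic surfaces]{Connected components of the moduli of elliptic surfaces of large Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada determined the connected components of the moduli of elliptic $K3$ surfaces with a given $ADE$-type of reducible fibers. We treat elliptic surfaces over $\PP$ of large Euler characteristic $\chi$. For every $ADE$-type of rank less than $8\chi$, a component is determined by its projective monodromy group and by the distribution of the singular fibers over the modular curve. With one further finite invariant, the classification extends to rank $(10-\epsilon)\chi$ if the fibers have bounded size, or if the monodromy is full and there is no $E_8$. The proof uses planar separators and the Hurwitz action in a free group.
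\end{abstract}

\maketitle

\section{Introduction}

Elliptic surfaces with prescribed reducible fibers form natural strata in moduli, and one wants to know into which deformation classes such a stratum falls.

An \emph{elliptic surface} $X$ is here a complex, relatively minimal elliptic fibration over $\PP$ with a section and with $\chi:=\chi(\OO_X)>0$. The fiber components that miss the section form an $ADE$-configuration $\Phi$, of rank $r\le 10\chi-2$. Let $\MM(\chi,\Phi)$ be the space of Weierstrass equations of these surfaces. The torsion $A$ of the Mordell--Weil group is locally constant on it, so the moduli of type $(\Phi,A)$ is a union of connected components.

For $\chi=2$, Shimada \cite{Sh} found all components, by the Torelli theorem and a computation with lattices. For $r<16=8\chi$, they are distinguished by the way the torsion sections meet the fibers \cite[Corollary~1.5]{Sh}. For $\chi\ge3$ the period map is not dominant, and this method is unavailable. Torsion sections then no longer suffice (Example~\ref{ex:twist}), and at $r=10\chi-2$ there can be exponentially many components \cite{De}. We show that a simple classification nevertheless holds in a wide range of ranks.

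Call $X$ \emph{general} if its $j$-map is non-constant, its ramification indices above $0$ and $1728$ are at most $3$ and $2$, and the fibers at these points are smooth or of type $IV^*$, $III^*$, $II^*$. Write
$$j=h\circ g,$$
where $h\colon\PP\to\PP$ is unbranched outside $\{0,1728,\infty\}$ and has maximal degree. We call $h$ the \emph{modular factor}, and put $P:=h^{-1}\{0,1728,\infty\}$. If $\Phi$ has no $E_8$, then $h$ is the modular curve of the projective monodromy group, as in \cite{BPT,HL}.

\begin{definition}
A \emph{matching} of general members $X,X'$ of $\MM(\chi,\Phi)$ is an identification of their modular factors, together with a bijection $g^{-1}(P)\to g'^{-1}(P)$ over $P$ that preserves Kodaira types. It is \emph{realized} if it comes from a path of general members. We say that $X$ and $X'$ have the same \emph{passport} if a matching exists.
\end{definition}

Fibers of type $I_0^*$ can be inserted by a quadratic twist without changing $j$, so we discount them. If $\Phi$ has $n$ summands $D_4$, put $\chi':=\chi-n/2$ and $r':=r-4n$. Then $r<8\chi$ if and only if $r'<8\chi'$.

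\begin{theorem}\label{thm:A}
There is a constant $\chi_0$ with the following property. Suppose that $\chi'\ge\chi_0$ and $r<8\chi$. Then $\MM(\chi,\Phi)$ is smooth, and its general members are dense. Their modular factors are the modular curves of
$$\mathrm{PSL}_2(\Z),\quad \Gamma^2,\quad \Gamma_0(2),\quad \Gamma_0(3),\quad \Gamma(2)\quad\text{or}\quad \Gamma_0(4),$$
where $\Gamma^2$ is the subgroup of index $2$. Every matching is realized. In particular, the connected components correspond bijectively to the passports that occur.
\end{theorem}

Since matchings label the fibers, this also determines how the monodromy of a component permutes the singular fibers above $P$.

For larger rank we use one more invariant. The loops around the points of $g^{-1}(P)$ give a word in $\Pi:=\pi_1(\PP\setminus P)$. A normal subgroup $N\subset\Pi$ of finite index is \emph{polyhedral} if it is generated by powers of loops around points of $P$. The group $\Pi/N$ is then cyclic, dihedral, $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$. A matching is \emph{compatible} if the two words are congruent, in the sense of Section~\ref{ss:cong}, modulo every polyhedral subgroup.

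\begin{theorem}\label{thm:B}
For $\epsilon>0$ and $K>0$, there is a constant $\chi_0(\epsilon,K)$ with the following property. Suppose that $\chi'\ge\chi_0(\epsilon,K)$ and $r'\le(10-\epsilon)\chi'$, and let $X,X'$ be general members of $\MM(\chi,\Phi)$. Assume that
\begin{enumerate}
\item every irreducible summand of $\Phi$ has rank at most $K$, or
\item $\Phi$ has no summand $E_8$, and $X$ has monodromy group $\mathrm{SL}_2(\Z)$.
\end{enumerate}
Then a matching is realized if and only if it is compatible. Hence $X$ and $X'$ lie in the same connected component of the non-isotrivial locus if and only if they have a compatible matching.
\end{theorem}

The proof also gives the following.

\begin{corollary}\label{cor}
Suppose that $r'\le(10-\epsilon)\chi'$, that $\Phi$ has no $E_8$, and that general members have at least $\epsilon\chi'$ fibers of type $I_1$. If $\chi'$ is large in terms of $\epsilon$, then at most one component of the non-isotrivial locus has general monodromy group $\mathrm{SL}_2(\Z)$.
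\end{corollary}

One would like to have Theorem~\ref{thm:B} without (1) or (2); we have not proved this. Our constants are not explicit, so the results complement \cite{Sh} and do not recover its tables. We do not decide which passports occur, nor whether a matching in Theorem~\ref{thm:B} can fail to be compatible.

The problem concerns Hurwitz spaces of genus $0$ with at least three special fibers. Wajnryb \cite{Wa} treated two special fibers. Kulikov's theorem \cite{Ku} allows any number, but asks for $3(k-1)$ simple branch points in degree $k$, which is impossible in genus $0$. On the topological side, Moishezon and Livn\'e \cite{Mo} classified fibrations with only nodal fibers, and Zhang \cite{Zh} classified arbitrary torus fibrations after adding nodal fibers by a fiber sum.

The new ingredient here removes the need for such a stabilization. By the planar separator theorem, the monodromy word already contains many copies of any short word made of its frequent letters. We can therefore remove short words one after another until the degree is bounded. The removed words then serve as stabilizers, in an argument modeled on that of Conway and Parker (see \cite{FV,EVW}).

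Section~\ref{s:words} contains preliminaries on words and covers. Section~\ref{s:moduli} reduces the results to Theorem~\ref{thm:words}, a statement about words. Section~\ref{s:extract} extracts the short words, and Section~\ref{s:cancel} completes the proof. Section~\ref{s:ex} gives examples.

\medskip
\noindent{\bf Convention.} We write ${}^\gamma u:=\gamma u\gamma^{-1}$.

\section{Words and covers}\label{s:words}

Fix $P=\{p_1,\dots,p_c\}\subset\PP$ with $c\ge3$, and put $U:=\PP\setminus P$ and
$$\Pi:=\pi_1(U)=\gen{x_1,\dots,x_c\mid x_1\cdots x_c=1}.$$
For $H\subset\Pi$, let $U_H\to U$ be the corresponding covering. If $H$ has finite index $\mu$ and is generated by peripheral elements, then $U_H$ is a sphere with $\mu(c-2)+2$ punctures.

\subsection{Hurwitz moves}
A \emph{cusp} is a conjugate $t$ of some $x_i$. A \emph{letter} is a power $t^n$ with $n\ge1$. It lies \emph{over} $p_i$, and has \emph{width} $n$ and \emph{type} $(i,n)$. A \emph{word} $Y$ is a finite sequence of labeled letters. We write $|Y|$ for its length, $[Y]$ for its product, and $\gen Y$ for the group that its letters generate. When a word is specified only as a sequence in $\Pi$, its labels are left unspecified.

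A word $F$ is \emph{closed} if $[F]=1$. Its widths over each $p_i$ then have the same sum $k$, the \emph{degree}. We put
$$\kappa(F):=|F|-(c-2)k .$$

The moves $(u,v)\mapsto({}^uv,u)$, in which each label follows its letter, generate an equivalence relation $\sim$. We write $W\succ Y$ if $W\sim YZ$ for some $Z$. The \emph{supply} $\SSS(Y)$ is the set of $\gen Y$-conjugates of the letters of $Y$. It is \emph{normal} if it is invariant under conjugation by $\Pi$. We use the following rules constantly.
\begin{enumerate}
\item[(H1)] $YZ\sim{}^{[Y]}Z\,Y\sim Z\,{}^{[Z]^{-1}}Y$. So any subsequence can be moved unchanged to either end.
\item[(H2)] $Y\sim{}^{[Y]}Y$, by the full twist.
\item[(H3)] A closed word $F$ is equivalent to its cyclic permutations, and to ${}^\gamma F$ for $\gamma\in\gen F$. Moreover $FY\sim YF\sim{}^\gamma F\,Y$ for $\gamma\in\gen Y$.
\item[(H4)] For every word $Z$ with letters in $\SSS(Y)$, there is $n$ with $Y^n\succ Z$.
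\end{enumerate}
Rule (H3) follows from (H1). Rule (H4) follows by induction from $uv\succ{}^uv$ and $vu\succ{}^{u^{-1}}v$.

\subsection{Pictures}
Join $p_i$ to $p_c$ by disjoint arcs $\alpha_i$ ($i<c$), which cut $U$ into a polygon $\Delta$. Crossing $\alpha_i$ contributes $x_i^{\pm1}$ to the \emph{holonomy} of a path.

A closed word, up to equivalence and conjugation, amounts to a map $\varphi\colon S\to U$ up to homotopy and label-preserving oriented homeomorphism. Here $S$ is a sphere with labeled punctures, and $\varphi$ is a covering near each puncture. A disc in $S$ with the base point on its boundary gives a word $Y\prec F$, and discs meeting only at the base point give a concatenation.

If $\varphi$ is transverse to the $\alpha_i$, their preimage is a \emph{picture} of the word. It consists of circles and of arcs joining punctures. When there are no circles, each boundary component of a complementary \emph{region} $R$ covers $\partial\Delta$ with positive degree. Let $m(R)$ be the sum of these degrees. The comparison of maps with branched covers through such pictures is in the spirit of \cite{GK}.

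\begin{proposition}\label{prop:dict}
Let $\HH$ be the space of maps $\PP\to\PP$ of degree $k$ whose points above $P$ are labeled and have prescribed types. Then $\pi_0(\HH)$ is in bijection with the closed words with these labeled types, modulo equivalence and conjugation.
\end{proposition}

\begin{proof}
Enlarge $\HH$ to the space $\overline\HH$ of stable maps of genus $0$ with the same fibers above $P$, all nodes and contracted components lying above $U$. The stack of stable maps of genus $0$ is smooth. Deformations of a map to a curve split into local factors at its ramification points, nodes and contracted components \cite[\S4]{Va}. Hence $\overline\HH$ is smooth with $\HH$ dense, and $\pi_0(\overline\HH)=\pi_0(\HH)$.

A \emph{tree of covers} consists of branched covers of $\PP$ by spheres, joined in the pattern of a tree by \emph{strings}. A string is a path in $U$ with its two ends lifted to two of the spheres. Dragging one end of each string along a lift of the path gives a point of $\overline\HH$. Two lifts separate only at a ramification point, and sliding the node back to that point connects the results. So the tree determines a component of $\overline\HH$. This component is constant under deformations of the tree, including the sliding of one string over another.

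Given $\varphi$, consider the graph formed by the punctures and the arcs of its picture. Take a neighborhood of each connected component, and cap its boundary circles by discs branched over $\Delta$. This gives branched covers. Each complementary piece of $S$ maps null-homotopically to $U$. Join its boundary circles by a tree of arcs, and use their images as strings. Different choices are related by slides and homotopies, so $\varphi$ determines a component of $\overline\HH$. The members of this component have the word of $\varphi$, which proves surjectivity. If $\varphi$ comes from $g\in\HH$, we obtain the component of $g$, as is seen by shrinking the branch points in $\Delta$ to one point.

It remains to show that a generic homotopy preserves the component. Changes that involve only circles deform the strings. When an arc absorbs or emits a circle, the covers are unchanged, and the ends of some strings are dragged across the arc. At a saddle between two distinct arcs, the critical graph has a four-valent vertex, and it defines a tree of covers with a branch point on $\alpha_i$. Pushing this point to either side, and shrinking as above, gives the trees before and after the saddle.
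\end{proof}

By Riemann--Hurwitz, such a map has $\kappa-2$ ramification points above $U$, counted with multiplicity.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A non-empty closed word generates a subgroup $H$ of finite index, and has a letter at every puncture of $U_H$.
\item Up to equivalence, there are finitely many closed words of given degree.
\item If $[W]=t^a$ for a cusp $t$ and $a>0$, then $W\succ t^n$ for some $n>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The associated rational function lifts to $U_H$, which gives (1). Then (2) follows from Proposition~\ref{prop:dict} and (H3). For (3), renumber so that $t=x_i$ with $i\ne c$, and draw a picture with an additional puncture of degree $-a$. Orient the preimage of $\alpha_i$ by its coorientation. An arc that enters the additional puncture must leave a positive puncture over $p_i$. It maps into $\alpha_i$, so the letter reached along it is a power of $t$.
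\end{proof}

\subsection{Blocks}
A \emph{block} is a non-empty word $B$ with $[B]=t^{-a}$, where $t$ is a cusp and $a\ge0$. If $a>0$, we say that $B$ is \emph{tied} to the point under $t$, and we write $\hat B$ for the closed word $B\,t^a$. If $a=0$, we put $\hat B:=B$. The degree of $B$ is that of $\hat B$.

Blocks with the same product commute up to equivalence, by (H1) and (H2). A block is \emph{symmetric} if it is closed, or if ${}^tB\sim B$ when labels are ignored. The \emph{symmetrization} $\prod_{l=0}^{a-1}{}^{t^l}B$ of a tied block is symmetric.

Let $F$ be closed and let $B$ be symmetric. If $B$ is closed, put $F\oplus B:=FB$. If $B$ is tied, choose a label whose letter has the form ${}^\gamma t^n$, and replace this letter by ${}^\gamma(B\,t^{n+a})$ to obtain $F\oplus B$. Up to relabeling the new letters, these operations are well defined on equivalence classes, and any two of them commute.

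\subsection{Congruence}\label{ss:cong}
Let $N\subset\Pi$ be normal of finite index. Hurwitz moves act on labeled sequences of $N$-conjugacy classes of letters. Two words are \emph{congruent modulo $N$} if their sequences of classes are equivalent.

For words that generate $\Pi$ and have the same labeled types, the letters in $N$ can be ignored. Indeed, such a letter passes a letter $v$ without changing the class of $v$, while its own class is either kept or conjugated by $v^{\pm1}$, as we choose.

The next lemma is close to classical results of Clebsch and to \cite{Fr}. We include a proof because we need labels.

\begin{lemma}\label{lem:small}
Let $N$ be polyhedral, with $Q:=\Pi/N$ cyclic, $(\Z/2)^2$, $\mathfrak S_3$ or $\mathfrak A_4$. Two closed words that generate $\Pi$ and have the same labeled types are congruent modulo $N$.
\end{lemma}

\begin{proof}
If $Q$ is cyclic, then $U_N\to U$ is totally ramified or unramified over each $p_i$. So each type outside $N$ is a single $N$-class.

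Otherwise lift $\Pi\to Q$ to the binary group $\tilde Q\subset\mathrm{SU}(2)$. The $N$-class of a letter outside $N$ is determined by its type and its image in $\tilde Q$. A letter in $N$ maps to a sign determined by its type. We thus compare two sequences of non-central elements of $\tilde Q$ that generate $Q$, are conjugate label by label, and have the same central product.

If $Q=(\Z/2)^2$, the sequences differ by an even number of signs. The full twist of two non-commuting entries changes both signs, and the graph of non-commuting pairs is connected. This settles the case.

Now let $Q=\mathbb F_q\rtimes\mathbb F_q^\times$ with $q=3$ or $4$. The entries are homotheties and translations. The conjugacy class determines the lift to $\tilde Q$, except for translations when $q=4$.

Suppose first that some entry $\tau$ is a translation, and fix a homothety entry $\eta$. A full twist of a translation with a homothety multiplies the former by the ratio of the latter, and shifts the center of the latter by the former. Twisting with $\eta$, we can give every translation any non-zero value. Twisting with suitable values of $\tau$, we can give every homothety other than $\eta$ any center, and for $q=4$ we can change the sign of any other translation. Finally we set the image of $\tau$ in $Q$. The product then determines $\eta$ and the sign of $\tau$.

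Suppose that there are no translations. Two homotheties with the same ratio satisfy the braid relation, so three Hurwitz moves exchange their labels. We may therefore ignore labels, and for $q=4$ use the lifts of order $3$. We treat a subword whose product is a non-zero translation as one entry, and apply the previous paragraph. It then suffices that such a subword be determined up to equivalence by its product.

For $q=3$, take two distinct involutions; the three pairs with a given product form one orbit. For $q=4$ with both ratios present, take two entries with opposite ratios and distinct centers. There are $12$ such pairs, two for each product in $\tilde Q$, and these two are exchanged by (H2). If all ratios are equal and there are at least six entries, take a triple $(u,u,v)$ with $u\ne v$; the count is the same. The only remaining sequences have three entries, and they are all conjugate.
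\end{proof}

\section{Connected components of moduli}\label{s:moduli}

\subsection{General members}
The dimension count in the next proof is that of Kloosterman \cite{Kl}; see also \cite[\S5]{HL}.

\begin{proposition}\label{prop:smooth}
The non-isotrivial locus of $\MM(\chi,\Phi)$ is smooth, and the general members form a dense Zariski open subset of it. If $r<8\chi$, the same holds for all of $\MM(\chi,\Phi)$.
\end{proposition}

\begin{proof}
Write $X$ as $y^2=x^3+a_4x+a_6$. The sum of the Tjurina algebras of this model is a quotient of length $r$ of $\OO(4\chi)x\oplus\OO(6\chi)$. Let $\mathcal F$ be the kernel. If $H^1(\mathcal F)=0$, the Weierstrass family is versal for the singularities, so $\MM(\chi,\Phi)$ is smooth of codimension $r$ at $X$.

The partial derivatives of the binary forms $a_4,a_6$ define a map $\OO(1)^2\to\mathcal F$. If $j$ is non-constant, this map is injective, and so $H^1(\mathcal F)=0$. Its determinant vanishes on a divisor $D$ of degree $10\chi-2-r$. The orders of $a_4$ and $a_6$ for the Kodaira types show the following. The divisor $D$ misses the poles of $j$, and it misses $j^{-1}\{0,1728\}$ exactly when $X$ is general. Elsewhere its support consists of the critical points of $j$ and the fibers $I_0^*$. Thus $j(D)\setminus\{0,1728\}$ determines $X$ up to finitely many choices, and the members that are not general have fewer than $10\chi-2-r$ moduli.

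If $X$ is isotrivial and $r<8\chi$, then $a_4=0$ or $a_6=0$. With $s$ singular fibers, one finds $\mathcal F\cong\OO(s)\oplus\OO(s-2\chi)$ in both cases. Comparing degrees gives $10\chi-r=2s-2\chi$, so $s>2\chi$ and $H^1(\mathcal F)=0$. These equations form a set of dimension $s+1<10\chi+2-r$.
\end{proof}

A general member is determined by $j$, by the set of poles that carry a fiber $I_n^*$, and by the positions of the fibers $I_0^*$. These positions vary freely. The word of $g$ generates $\Pi$, because $h$ is maximal. By Proposition~\ref{prop:dict} and (H3), \emph{a matching is realized if and only if the two labeled words are equivalent}. Counting the points of $D$ gives
\begin{equation}\label{eq:kappa}
\kappa=10\chi'-r',\qquad\text{and also}\qquad \kappa\le2\deg g,\quad \deg j\le12\chi'.
\end{equation}

\subsection{Three classes of words}
Fix a modular factor $h$ of degree $\mu$. We allow only those types for which $h\circ g$ has indices at most $3$ and $2$ above $0$ and $1728$. An \emph{$E$-letter} is one that gives a fiber $IV^*$, $III^*$ or $II^*$. We consider the closed words that generate $\Pi$ and satisfy $\lambda>0$, in three settings.
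\begin{enumerate}
\item[(a)] The function $\lambda$ is the sum of the following weights of the letters: $3-n$ for a pole of $j$ of order $n$; $-2,-3,-4$ for $IV^*,III^*,II^*$; and $0$ otherwise.
\item[(b)] The widths are at most a given constant, and $\lambda=\kappa-\epsilon k$.
\item[(c)] The map $h$ is the identity, $II^*$ is excluded, and $\lambda=\kappa-\epsilon k$.
\end{enumerate}
In each case $\lambda$ is a sum of weights $\lambda_{i,n}$ of the types. Above a pole of $h$ they have the form $\lambda_{i,n}=b-b_in$, with $b=3$ in (a) and $b=1$ otherwise.

In (a), Riemann--Hurwitz gives $\kappa\ge\#j^{-1}(\infty)-\frac16\deg j$. We put $\epsilon:=1/6$ in this case. Then $\lambda\ge0$ implies $\kappa\ge\epsilon k$ in all three settings.

Suppose that $h$ has $c_\infty$ poles, $e_2$ simple points above $1728$, and $e_3$ simple and $e_3'$ double points above $0$. Then
\begin{equation}\label{eq:mu}
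\mu=6c_\infty-12+3e_2+4e_3+2e_3'.
\end{equation}
Each of the $e_3'$ points carries $k$ fibers $II^*$. So in (a) we have
\begin{equation}\label{eq:lam}
\lambda\le k(3c_\infty-\mu-4e_3')=k(12-3c_\infty-3e_2-4e_3-6e_3').
\end{equation}
If $\lambda>0$, then $e_3'=0$, and $(c_\infty,e_2,e_3)$ is $(1,1,1)$, $(1,0,2)$, $(2,1,0)$, $(2,0,1)$ or $(3,0,0)$. These are the six curves of Theorem~\ref{thm:A}.

\subsection{Sequences of words}
From now on, $F$ denotes a sequence $(F_\nu)$ of closed words with $k\to\infty$ and $\kappa\ge\epsilon k$. We fix a non-principal ultrafilter. Limits are taken along it, and assertions are made for almost all $\nu$. An object is \emph{fixed} if it does not depend on $\nu$, and \emph{bounded} if it lies in a fixed finite set. A number is \emph{linear} if it is at least $\theta k$ for some fixed $\theta>0$.

A type is \emph{abundant} if the number of its letters in $F$ is linear. Let $N(F)$ be the normal subgroup generated by all letters of abundant types. Let $m_i$ be the least abundant width over $p_i$, or $\infty$ if there is none. Then $\kappa\ge\epsilon k$ gives $\sum(1-1/m_i)\le2-\epsilon$. Hence $N(F)$ is polyhedral, of index at most $2/\epsilon$.

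\begin{theorem}\label{thm:words}
Let $F,F'$ be sequences in one of the classes {\rm(a), (b), (c)}, with the same labeled types. If they are congruent modulo $N(F)$, then $F\sim F'$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:A},~\ref{thm:B} and Corollary~\ref{cor}]
A realized matching is clearly compatible. Suppose that there is a sequence of counterexamples with $\chi'\to\infty$. By \eqref{eq:kappa}, $\deg h$ is bounded and $\deg g\to\infty$, so we may take $h$ to be fixed. For Theorem~\ref{thm:B}, the words lie in class (b) or (c), with $\epsilon/13$ in place of $\epsilon$, and Theorem~\ref{thm:words} applies. For Corollary~\ref{cor}, the type $I_1$ is abundant, so $\Pi/N(F)$ is cyclic and Lemma~\ref{lem:small} gives the congruence.

For Theorem~\ref{thm:A}, the number $24\chi-3r$ is the sum over the fibers of twice the Euler number minus three times the rank. Hence $\lambda\ge24\chi-3r>0$, and we are in class (a). It remains to check that Lemma~\ref{lem:small} applies to $Q=\Pi/N(F)$.

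The curve $h$ has three points that are poles or elliptic points. If $Q$ is not cyclic, the abundant widths over each of them have a common divisor greater than $1$. Then $\lambda>0$ forces $\mu\le3c_\infty/2$, so $h$ is $X_0(2)$ or $X(1)$. In the first case equality holds, and $Q=(\Z/2)^2$. In the second case the common divisor above $\infty$ is $2$ or $3$. Above $0$ it is $3$, because $(1/2-o(1))k$ fibers $II^*$ would make $\lambda$ negative. Thus $Q$ is $\mathfrak S_3$ or $\mathfrak A_4$.
\end{proof}

\section{Extraction of blocks}\label{s:extract}

This section uses only the inequality $\kappa\ge\epsilon k$. A fixed block $w$ is \emph{available} if $F\succ w^s$ with $s$ linear.

\subsection{A first block}

\begin{lemma}\label{lem:gather}
A closed word has a picture without circles in which all regions except one, $O$, have $m=1$. Moreover $m(O)\ge\kappa/2$.
\end{lemma}

\begin{proof}
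Pictures without circles exist by Proposition~\ref{prop:dict}. The \emph{excess} of a region is $m$ minus its Euler characteristic. The excesses are non-negative, and their sum is $\kappa-2$. Choose a picture and a region $O$ of maximal excess. Suppose that another region $R$ has $m\ge2$, and take the picture and $R$ so that $R$ is as near to $O$ as possible.

Let $e$ be the side through which a shortest path to $O$ leaves $R$. There is a second side $e'$ of $R$ above the same side of $\Delta$. The saddle between $e$ and $e'$ is a homotopy, and it creates no circle. It joins the regions behind $e$ and $e'$ by a band, which raises their total excess by one. Either the excess of $O$ grows, or we obtain a nearer region with $m\ge2$. Both are impossible. Thus $\kappa-2$ is the excess of $O$, which is at most $2m(O)-2$.
\end{proof}

We use the following theorem of Lipton and Tarjan \cite{LT}. \emph{For every $\delta>0$ and every bound on the valency, there is $L$ such that any planar graph with $k$ vertices falls into components with at most $L$ vertices after deleting at most $\delta k$ edges.}

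\begin{proposition}\label{prop:first}
Some block is available.
\end{proposition}

\begin{proof}
\emph{Step 1. A plane graph.} Take the dual graph of the picture in Lemma~\ref{lem:gather}. Draw it so that the edges from $O$ to each of its boundary components are consecutive, starting from a corner above a fixed corner of $\Delta$. Stretch the vertex $O$ into a path $\Xi$ with $m(O)$ vertices, each of which takes $2(c-1)$ consecutive half-edges.

We obtain a connected graph $\GG$ with $k$ vertices in the closed upper half-plane, with $\Xi$ on the real line. Each vertex has one incoming and one outgoing edge of holonomy $x_i$ for each $i<c$. The edges of $\Xi$ have holonomy $1$, and $|\Xi|\ge\epsilon k/2$. Each bounded face contains exactly one puncture.

\emph{Step 2. Good components.} Put $\beta:=(3+16(c-2)/\epsilon)^{-1}$. Delete at most $\beta\epsilon k/20$ edges so that the components have bounded size. For a component $\KK$, let $v$ be its number of vertices and $x$ the number of those in $\Xi$. Let $\partial$ be its number of missing half-edges, where we also count one at each end of $\Xi$. Call $\KK$ \emph{good} if
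$$x\ge\epsilon v/8\quad\text{and}\quad\partial\le\beta x.$$
The other components contain at most $\epsilon k/8+\epsilon k/10+2/\beta$ vertices of $\Xi$. So the number of good components is linear.

A good component has $(c-1)v+x-\partial/2$ edges. By Euler's formula, at least
\begin{equation}\label{eq:faces}
(c-2)v+x-2\partial>0
\end{equation}
of its bounded faces are faces of $\GG$. We call these faces \emph{complete}.

The \emph{hull} of $\KK$ is obtained by adding the interval spanned by $\KK\cap\Xi$ and filling in the bounded faces. Two hulls are nested or disjoint. The punctures in a hull form a word $Y(\KK)$, based on the real line. Its product is the holonomy of the outer boundary, and is therefore bounded. We keep a linear number of good components with the same product. They form a forest under nesting, in which at least half of the nodes have at most one child.

\emph{Step 3. Nested hulls.} If $\KK'$ is the only child of $\KK$, then $Y(\KK)\sim Y(\KK')B$ with $B$ closed. The word $B$ is non-empty by \eqref{eq:faces}. If this happens for a linear number of nodes, then $F\succ B_1\cdots B_s$ with $s$ linear. The degrees add up to at most $k$, so half of them are bounded. By Lemma~\ref{lem:basic}(2), a closed block is available.

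\emph{Step 4. Disjoint hulls.} Otherwise the number of leaves is linear. Their hulls are disjoint, so half of them have bounded size. Hence $F\succ Y^s$ with $s$ linear, for a fixed word $Y=Y(\KK)$. Put $H:=\gen Y$.

Holonomy from $\Xi$ maps $\KK$ to the Schreier graph of $H\backslash\Pi$, and sends $\KK\cap\Xi$ to the base vertex. The fibers over the two ends of an edge differ in size by at most the number of missing half-edges above that edge. So any two fibers differ by at most $\partial$, and every fiber has at least $x-\partial\ge\epsilon v/16$ elements. Thus $H$ has finite index $\mu\le16/\epsilon$, and every fiber has at most $v/\mu+\partial$ elements.

For each puncture $l$ of $U_H$, let $n_l$ be the least winding number of a letter of $Y$ around $l$, or $\infty$ if there is none. The number of complete faces is at most $(v/\mu+\partial)\sum_l1/n_l$. If $\sum1/n_l\le\mu(c-2)$, then \eqref{eq:faces} gives $x\le(2+\mu(c-2))\partial<x$. Hence
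$$\sum_l(1-1/n_l)<2.$$

Suppose that all $n_l$ are finite. Then some rational function has index exactly $n_l$ at every point above $l$, for every $l$. If three of the $n_l$ exceed $1$, take a polyhedral Galois cover. Otherwise take a general function $f_1^{n_1}/f_2^{n_2}$. Its word is a closed block with letters in $\SSS(Y)$.

If some $n_l$ is infinite, the others are finite and at most one of them, $n$, exceeds $1$. The word of $z^n$, without its letter at $l$, is a tied block with letters in $\SSS(Y)$. In both cases the block is available, by (H4).
\end{proof}

\subsection{All abundant types}
Call $p_i$ \emph{thin} if $F$ has only $o(k)$ letters over it.

\begin{proposition}\label{prop:all}
Suppose that $F$ generates $\Pi$, and let $\TT$ be a sufficiently large finite set of abundant types. There is a fixed block $w$ whose supply consists of all letters with types in $\TT$, such that $F\sim Cw^sW$ with $s$ linear, and such that one of the following holds.
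\begin{enumerate}
\item[(I)] No point is thin, $w$ is closed, and $C$ is empty.
\item[(II)] Exactly one point $p_i$ is thin, and $[w]=t^{-a}$ with $t=x_i$ and $a>0$. The word $C$ consists of all letters over $p_i$, and they are powers of $t$.
\end{enumerate}
Moreover, every type-preserving permutation of the labels with types in $\TT$ takes $F$ to an equivalent word.
\end{proposition}

\begin{proof}
Let $\TT$ contain the types of an available block, which we take closed if possible. Among the available blocks with types in $\TT$, again closed if possible, choose $w$ with maximal supply $\SSS$. This can be done because $H:=\gen w$ has finite index. If $w$ is closed, then by (H3) any product of conjugates of $w$ is available, so $\SSS$ is normal.

In Steps 1 and 2, assume that no closed block is available. We may suppose that $[w]=t^{-a}$ with $t=x_i$ and $i\ne c$. For fixed $\gamma$ and $n$, we have:
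\begin{equation}\label{eq:no}
F\succ({}^\gamma w)^s\,({}^\gamma t^n)^s\quad\text{is impossible with $s$ linear.}
\end{equation}
Indeed, the factors commute and could be regrouped into closed blocks. Let $Z$ be the set of $H$-conjugates of $t$. By Lemma~\ref{lem:basic}(1) and \eqref{eq:no}, a cusp has a power in $\SSS$ if and only if it is not in $Z$. So the normalizer $H^+$ of $\SSS$ preserves $Z$.

\emph{Step 1. If $F\succ w^sY$ with $s$ linear, and $[Y]\in\gen t\gamma\gen t$ with $\gamma$ bounded, then $[Y]\in H^+$.}

We may assume that $\gamma$ is fixed and $[Y]\in\gen{t^a}\gamma\gen{t^a}$. Move half of the copies of $w$ behind $Y$ by a cyclic permutation, and pass them back through $Y$. By (H2), and after conjugating everything by a power of $t^a$, we obtain
\begin{equation}\label{eq:two}
F\succ w^{s'}({}^\gamma w)^{s'}\quad\text{with $s'$ linear.}
\end{equation}
A cusp in $Z\setminus{}^\gamma Z$ has a power in ${}^\gamma\SSS$, which would contradict \eqref{eq:no}. So $Z\subset{}^\gamma Z$, and hence $\gamma\in t^lH$ for some $l$. The block ${}^{t^l}w$ then has its letters in ${}^\gamma\SSS$, and it commutes with $w$. By \eqref{eq:two} and (H4), the block $w\,{}^{t^l}w$ is available. Maximality gives ${}^\gamma\SSS\subset\SSS$. Equality holds because a power of $\gamma$ lies in $H$.

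\emph{Step 2. Collecting the letters over $p_i$.}

Suppose that $F\sim Cw^sW$, where $s$ is linear and the letters of $C$ are powers of $t$. Initially $C$ is empty. We have $[W]=t^e$, and we may assume $e\ne0$ by moving a copy of $w$ into $W$. We claim:
\begin{equation}\label{eq:near}
\parbox{0.83\textwidth}{If $W$ has a letter over $p_i$, then $W\succ{}^\gamma t^n$ for some $n$ and some $\gamma\in\gen{t^a}\eta$, with $\eta\in H$ bounded.}
\end{equation}
For $e>0$ this is Lemma~\ref{lem:basic}(3). For $e<0$, take a picture without circles of the closed word $t^{-e}W$, and call the first puncture the \emph{root}. The \emph{level} of a region is the least number of arcs crossed on the way to it from the root. Choose a tree of shortest paths from the root to the regions, and put $\mu:=[\Pi:H]$.

Each arc not crossed by the tree, and each corner at the root not used by it, determines a simple loop, and hence a word $Y\prec W$. For the loops within level $2\mu$, the product $[Y]$ has the form required in Step 1, so it lies in $H^+$. The same holds for $t^e$ and for the letters of $C$. Hence a path from the root that crosses at most $2\mu$ arcs has the same holonomy in $H^+\backslash\Pi$ as the tree path to its last region.

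Suppose that some region has level $\mu$. Extend its tree path by fewer than $\mu$ crossings so that the holonomy lies in $H$. The region reached has positive level, so its corner over $p_i$ belongs to a letter of $W$. The tree path to this region has holonomy in $H^+$, so the cusp of that letter lies in $Z$. This gives \eqref{eq:near}. If no region has level $\mu$, the loops above and $t^e$ generate $\gen W$. Then $H^+=\Pi$, the set $Z$ contains all cusps over $p_i$, and \eqref{eq:near} holds for any letter over $p_i$.

Given \eqref{eq:near}, conjugation by a power of $t^a$ yields $F\succ Cw^s\,{}^\eta t^n$. Since $w$ commutes with $C$, a cyclic permutation puts copies of $w$ on either side of the last letter. At the cost of boundedly many of them, we conjugate this letter to $t^n$ and add it to $C$.

We repeat this as long as half of the original copies of $w$ remain. The number of repetitions is $o(k)$. Otherwise $C$, whose total width is at most $k$, would contain a linear number of equal letters of bounded width, contrary to \eqref{eq:no}. So the process ends with no letter over $p_i$ in $W$. All regions then have level $0$, so $H^+=\Pi$. Thus $\SSS$ is normal and (II) holds.

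\emph{Step 3. Every type $\tau\in\TT$ occurs in $w$.}

Put $\Lambda:=\Pi$ in case (I) and $\Lambda:=\gen{t^a}$ in case (II). By (H2) and (H3), all copies of $w$ but one can be conjugated freely by $\Lambda$. The group $H$ is normal; put $q:=[\Pi:H]$.

Suppose that $\tau$ does not occur in $w$, so that $W$ has a linear number of letters of type $\tau$. In case (I), walk around a spanning tree of the dual graph of a picture of $W$. In case (II), walk around the root, which meets every region. The walk crosses $O(k)$ arcs, so it meets $q$ of these letters within a bounded stretch. A non-empty run of them has product in $H$. Thus $W\succ{}^\gamma Y$, where $\gamma\in\Lambda$ and $Y$ is a bounded word of letters of type $\tau$ with $[Y]\in H$.

For $y\in\SSS$ we have $w^n\sim Y''y$ for some $n$ and $Y''$. It follows that every element of $H$, multiplied by a large power of $[w]$, is a product of letters in $\SSS$. So there is a bounded word $Y'$ in $\SSS$ such that $[Y'Y]$ is a positive power of $[w]$. Using boundedly many copies of $w$, we split off the block ${}^\gamma(Y'Y)$. It commutes with $w$, and by (H2) or (H3) it is equivalent to a bounded block.

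We can repeat this a linear number of times. So $ww'$ is available for a fixed block $w'$ that contains $\tau$, and $w'$ is closed in case (I). This contradicts maximality.

\emph{Step 4. Labels.}

Call two labels \emph{exchangeable} if their transposition preserves the class of $F$. This is an equivalence relation. It holds if $F\succ u\,u$ with these two labels. In particular, corresponding letters in the copies of $w$ are exchangeable, and by (H4) so are $H$-conjugate letters of $w$.

We have \eqref{eq:two} for all $\gamma$ in a generating set of $\Pi/H$, by (H3) in case (I) and by Steps 1 and 2 in case (II). Hence all letters of $w^s$ of the same type are exchangeable. Finally, a letter of $W$ with type in $\TT$ can be brought to a $\Lambda$-conjugate of a bounded letter, as in Step 3. The same letter can be produced from $w^s$.
\end{proof}

\section{Cancellation of blocks}\label{s:cancel}

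\subsection{Stable equivalence}
In this subsection $F$ and $F'$ are individual closed words. They generate $\Pi$ and have the same labeled types. We attach a symmetric block $B$ at the same label in both, and ignore the labels of the new letters.

\begin{lemma}\label{lem:stable}
Suppose that $\SSS:=\SSS(B)$ is normal, and that $F$ and $F'$ are congruent modulo $N:=\gen B$. Then $F\oplus B^M\sim F'\oplus B^M$ for large $M$.
\end{lemma}

\begin{proof}
We may assume that corresponding letters are $N$-conjugate. If $B$ is tied, we arrange by (H3) that the chosen letter is $t^n$ and comes first in both words, and we omit it. It suffices to prove $B^MW\sim B^MW'$, where $W=u_1\cdots u_l$ and $W'$ generate $\Pi$, have the same product, and are $N$-conjugate letter by letter.

Let $A$ be the free abelian group on the $N$-classes in $\SSS$. A word in $\SSS$ has a \emph{count} in $A$. The group $Q:=\Pi/N$ acts on $A$. Let $\gamma_i\in Q$ be the image of $u_1\cdots u_i$.

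By (H4) we can take a letter from the front, slide it to $u_i$ so that it arrives as a given $y\in\SSS$, replace $(y,u_i)$ by $({}^yu_i,y)$, and slide it back. The other letters of $W$ are unchanged, and the count of the front word changes by $(\gamma_i-\gamma_{i-1})y$. By these moves and their inverses, we obtain $B^MW\sim YW'$, where $Y$ is a word in $\SSS$ with $[Y]=[B^M]$.

Let $z\in A$ be the difference of the counts of $Y$ and $B^M$. Let $\pi$ be the map from $A$ to the free abelian group on the punctures of $U_N$ given by winding numbers. Since $[Y]=[B^M]$, all coordinates of $\pi(z)$ are equal. Since the two words have the same types, $\pi(z)=0$.

The group $\ker\pi$ is a direct sum over the punctures of $U_N$, and $Q$ permutes the summands above each $p_i$ transitively. The total of $z$ in each type is zero. Hence $z$ lies in $I_Q\ker\pi=\sum_i(\gamma_i-\gamma_{i-1})\ker\pi$, where $I_Q$ is the augmentation ideal. Now $\ker\pi$ is generated by combinations $\sum_n e_n\,t'^n$ of powers of a single cusp $t'$ with $\sum ne_n=0$. The corresponding moves leave $u_i$ unchanged. So we can arrange that $z=0$.

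Let $\hat N$ be the group generated by $\SSS$ subject to the relations $yy'=({}^yy')y$. It is a central extension of the free group $N$, hence the product of $N$ and an abelian group. Its abelianization is $A$. Therefore $Y=B^M$ in $\hat N$. By (H1), the monoid of words in $\SSS$ modulo $\sim$ satisfies the Ore conditions, so $VY\sim VB^M$ for some word $V$ in $\SSS$. By (H4), we may take $V$ to be a power of $B$.
\end{proof}

The next lemma uses a finiteness argument from \cite{EVW}.

\begin{lemma}\label{lem:noeth}
Let $N_0\subset\Pi$ be normal of finite index $q$, and suppose that $[B]=t^{-a}$ with $q\mid a$. There is $n$, depending only on $B$ and $N_0$, with the following property. If $F\oplus B^M\sim F'\oplus B^M$ for some $M$, then $F\oplus B^n$ and $F'\oplus B^n$ are congruent modulo $N_0$.
\end{lemma}

\begin{proof}
Conjugate so that the chosen letter, if there is one, is a power of $t$ in both words. For each letter, record the $N_0$-class of its cusp and its width modulo $q$. Color each new letter by its type, and each old label by the pair of its records in $F$ and $F'$. The colored records lie in a finite set $\Omega$ that does not depend on $F$ and $F'$.

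Consider the monoid ring of sequences in $\Omega$ modulo Hurwitz moves. The elements $\omega^q$ with $\omega\in\Omega$ are central, and every long sequence is divisible by one of them. So the ring is a finite module over a Noetherian central subring. The image $\bar B$ of $B$ is central, and the kernels of multiplication by its powers stabilize at some exponent $n$. Thus $\bar F\bar B^M=\bar F'\bar B^M$ implies $\bar F\bar B^n=\bar F'\bar B^n$. Old labels of the same color have equal records in $F'$, so they can be permuted freely.
\end{proof}

\subsection{The pure case}
We return to the sequences of Theorem~\ref{thm:words}, and put $N:=N(F)$ and $Q:=\Pi/N$. Let $o_i$ be the order of $x_i$ in $Q$. Call $F$ \emph{pure} if its abundant types are exactly the types $(i,o_i)$.

\begin{lemma}\label{lem:pure}
Theorem~\ref{thm:words} holds if $F$ is pure.
\end{lemma}

\begin{proof}
Call the $n=o(k)$ letters of the other types \emph{special}. Away from the special points, a map $g\in\HH$ lifts locally to the compactification $\PP$ of $U_N$. It thus gives a $Q$-local system, and a section $\sigma$ of the associated flat $\PP$-bundle.

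Near a special point of type $(i,m)$, with local coordinate $z$, the lift tends to a puncture $\xi$ of $U_N$. Let $\zeta$ be a M\"obius coordinate that vanishes at $\xi$ and linearizes its stabilizer. Then $\zeta=z^{m/o_i}\cdot(\text{unit})$. Extend the bundle over this point with the fiber coordinate $\zeta z^{-m/o_i}$. The covariant derivative of $\sigma$ has simple poles at the special points, and $\kappa-2$ zeros elsewhere. Hence $\sigma^2=\kappa-n\ge0$.

The special points, the local system and the punctures $\xi$ are parametrized by a finite covering $\mathcal B$ of a configuration space. The words $F$ and $F'$ lead to the same component of $\mathcal B$, since they are congruent. Forget the labels that are not special. A non-empty fiber of $\HH\to\mathcal B$ then comes from a Zariski open subset of the linear system of sections with self-intersection $\kappa-n$, so it is irreducible. The map is open, because the normal bundle of $\sigma$ has no $H^1$. So the preimage of a component of $\mathcal B$ is irreducible. Thus $F\sim F'$ up to the labels of abundant types, and these can be permuted by Proposition~\ref{prop:all}.
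\end{proof}

\subsection{Choice of a block}
Choose $\TT$ and $w$ as in Proposition~\ref{prop:all}, with $\TT$ large enough for both $F$ and $F'$. We require that $\gen w=N$. We also require that $\TT$ contain all abundant types over a point if they are finitely many, and at least two otherwise.

If the widths of $F$ are unbounded, choose a label $u$ of unbounded width. It lies over a pole $p$ of $h$, and we take $p$ to be the thin point if there is one. A block is \emph{admissible} if its types lie in $\TT$, and it is closed or, when $u$ has been chosen, tied to $p$. We normalize all tied admissible blocks to the same cusp $t$. The block $w$ is admissible.

For a tied block put $\lambda(B):=\lambda(\hat B)-b$. Then $\lambda(F\oplus B)=\lambda(F)+\lambda(B)$ in all cases.

\begin{lemma}\label{lem:choice}
If $F$ is not pure, there is a symmetric admissible block $B$ with normal supply such that
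\begin{enumerate}
\item $\lambda(B)\le0$ or $\lambda(F)\to\infty$, and
\item $\gen B=N$ or $\Pi/\gen B$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
We symmetrize the block at the end. If $\lambda(F)\to\infty$, take $w$. If some admissible $B_0$ has $\lambda(B_0)<0$, take $wB_0^n$ with $n$ large. So assume that $\lambda(F)$ is bounded, and that the infimum $\iota$ of $\lambda(B)/\deg B$ over all admissible blocks is non-negative.

\emph{The infimum is attained.} Take a minimizing sequence $B_\nu$ with degrees tending to infinity. Proposition~\ref{prop:first} applies to $\hat B_\nu$. It gives $\hat B_\nu\sim v^sW$, with $s$ linear and $v$ a fixed block with types in $\TT$. We may assume that the additional letter of $\hat B_\nu$ lies in $W$.

Suppose that $[v]=t'^{-a}$ with $a>0$. By Lemma~\ref{lem:basic}(3), applied repeatedly, $W$ contains powers of $t'$ of total width at least $as$. If their number is linear, we can replace $v$ by a closed block. Otherwise the additional letter is among them and has linear width.

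In either case, after decreasing $s$, both the degree and the value $\lambda$ of $B_\nu$ are the sums of those of $s$ copies of $v$ and of a remainder. Up to conjugation $v$ is admissible, and the remainder is admissible or empty. Since $s$ is linear, $\lambda(v)=\iota\deg v$.

Let $B$ attain the infimum. If $B$ contains $t'^m$, then $B^n\sim(t'^m)^nY$, and we can replace $(t'^m)^n$ by $(t'^n)^m$ for any width $n$ in $\TT$ over the same point. So over each $p_i$, the block $B$ uses only types that minimize $\lambda_{i,n}/n$ in $\TT$. Over a pole of $h$, this means the largest width.

\emph{Bounded widths.} Here $\iota=\sum_i\min_n\lambda_{i,n}/n\le\lim\lambda(F)/k=0$. Equality holds, so every type in $\TT$ is minimizing. Hence $\lambda(w)=0$, and we take $w$.

\emph{Unbounded widths.} The block $B$ is tied, since deleting a letter over $p$ from a closed block lowers $\lambda$ by $b$. Suppose first that $B$ has no letter over $p$. In (a),
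$$\lambda(B)\le(3(c_\infty-1)-\mu)\deg B\le0$$
for each of the six curves. In (c), $B$ uses only the largest abundant widths above $0$ and $1728$, so $\iota\le\lim\lambda(F)/k=0$. Moreover $\Pi=\gen B\gen t$ by Lemma~\ref{lem:basic}(1). So the symmetrization of $B$ has normal supply and cyclic quotient, as required.

Suppose finally that $B$ has a letter over $p$. We show that $F$ is pure. The point $p$ is not thin, so $w$ is closed. No letter of $B$ is $N$-conjugate to a power $t^m$. Otherwise $w^nB^M\succ(t^m)^M$ with $n$ independent of $M$, since the $M$ equal letters can be conjugated together. Deleting them would give a block with ratio less than $\iota$ for large $M$.

Thus $\hat B$ is the word of a \emph{polynomial} map to the compactification of $U_N$, say of degree $k'$, and $U_N$ has at least two punctures above $p$.

In (c), $Q$ is then not generated by $t$. So the abundant widths above $1728$ and $0$ are exactly $2$ and $3$, and $U_N$ is the curve $X(m)$ with $2\le m\le5$. It has at least three punctures above $p$. A polynomial cannot have two finite values all of whose preimages are ramified. So the largest width in $\TT$ over $p$ is $m$, and $F$ is pure.

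In (a), apply \eqref{eq:mu} and \eqref{eq:lam} to $U_N$, which has $c_\infty\ge2$. This gives
$$0\le\lambda(B)\le k'(9-3c_\infty-3e_2-4e_3-6e_3')\le0 .$$
Equality has three consequences. The polynomial is unramified over the remaining poles. The block $B$ has no $E$-letter. And $U_N$ is $X(2)$, $X_0(4)$ or $X_0(2)$. The last is impossible, since it is not Galois over $X(1)$. As $B$ has letters over every point of $P$ and uses only minimizing types, $\TT$ consists of the types $(i,o_i)$. So $F$ is pure.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:words}}
Let $N_0$ be the intersection of the normal subgroups of $\Pi$ of index at most $2/\epsilon$. A \emph{pair} will mean two words in our class that have the same labeled types and are congruent modulo $N_0$. A \emph{reduction} of $(F,F')$ by a symmetric block $B$ is a pair $(F_1,F_1')$ such that
$$F\sim F_1\oplus B\quad\text{and}\quad F'\sim F_1'\oplus B$$
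for every type-preserving assignment of the remaining labels to $B$. If $B$ is tied, it is attached at the same label in both.

\begin{lemma}\label{lem:red}
In the setting of Theorem~\ref{thm:words}, suppose that $F$ is not pure. There is a fixed symmetric block $B$ with normal supply such that, for every fixed $M$, $(F,F')$ has a reduction by $B^M$. Any one given label can be kept in the reduction.
\end{lemma}

\begin{proof}
Take a power $B$ of the block in Lemma~\ref{lem:choice} to which Lemma~\ref{lem:noeth} applies, and let $n$ be the exponent given there. By Proposition~\ref{prop:all} and (H4), we have $F\succ B^{M+n+1}$. If $B$ is tied, this word can be followed by the letter $u$ as a power of $t$. Indeed, in case (I) the copies of $w$ can be conjugated freely, and in case (II) the letter $u$ lies in $C$. The same holds for $F'$.

Since the width of $u$ is unbounded, we obtain
$$F\sim F_2\oplus B^{M+n},\qquad F'\sim F_2'\oplus B^{M+n}.$$
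By the last assertion of Proposition~\ref{prop:all}, we can prescribe the labels of $B^{M+n}$ arbitrarily. The spare copy of $B$ ensures that $F_2$ and $F_2'$ generate $\Pi$.

The words $F_2$ and $F_2'$ are congruent modulo $\gen B$. If $\gen B=N$, this holds because letters in $N$ can be ignored. Otherwise it holds by Lemma~\ref{lem:small}. By Lemmas~\ref{lem:stable} and~\ref{lem:noeth}, the words $F_1:=F_2\oplus B^n$ and $F_1':=F_2'\oplus B^n$, suitably labeled, are congruent modulo $N_0$. They satisfy $\lambda>0$ by Lemma~\ref{lem:choice}(1).
\end{proof}

It follows that there is $k_0$ with the following property. For every pair of degree greater than $k_0$ and every given label, either the two words are equivalent, or the pair has a reduction that keeps this label. Otherwise a sequence of counterexamples would contradict Lemma~\ref{lem:pure} or Lemma~\ref{lem:red}, because $N_0\subset N(F)$ for every sequence $F$.

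Now let $(F,F')$ be as in the theorem. By Lemma~\ref{lem:pure}, we may assume that $F$ is not pure. Take $B$ from Lemma~\ref{lem:red}. Up to equivalence and the names of the labels, there are finitely many pairs of degree at most $k_0$. So Lemma~\ref{lem:stable} gives a single $M$ such that
\begin{equation}\label{eq:final}
F_1\oplus B^M\sim F_1'\oplus B^M
\end{equation}
for all these pairs and all places of attachment, up to the labels of $B^M$.

Then \eqref{eq:final} holds for every pair, by induction on the degree. Indeed, an inequivalent pair of degree greater than $k_0$ has a reduction, by some block $B'$, that keeps the place of attachment. We apply the induction hypothesis to the reduction and attach $B'$ again, using that the two attachments commute.

Finally, Lemma~\ref{lem:red} gives a reduction of $(F,F')$ by $B^M$. By \eqref{eq:final}, $F\sim F'$. \qed

\section{Examples}\label{s:ex}

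\begin{example}
Let $\Phi=A_3+4\chi A_1$ with $\chi$ large. A general member has the fibers $I_4+4\chi I_2+(4\chi-4)I_1$. Among the six curves, only $X(1)$ and $X_0(2)$ allow these widths.

Over $X_0(2)$ there are two passports, according to the cusp under $I_4$. Both occur on surfaces $y^2=x(x^2+a_2x+a_4)$. For the first, $a_2^2-4a_4$ has a quadruple root. For the second, it has two double roots and $a_4$ has one.

The passport over $X(1)$ also occurs. Take the product of the words of $j$-maps of degree $6$ with the following pole orders: $(4,1,1)$ once, $(1^6)$ once, $(2,2,2)$ four times, and $(2,2,1,1)$ exactly $2\chi-6$ times.

So $\MM(\chi,\Phi)$ has exactly three components. Two of them have $A=\Z/2\Z$, as in no.~107 of \cite[Table~II]{Sh}.
\end{example}

\begin{example}\label{ex:twist}
Let $\Phi=2D_4+3nA_2$ and $\chi=n+1$, with $n$ large. The $j$-map has $3n$ triple poles and $3n$ simple poles. There is one possible passport over $X(1)$ and one over $X_0(3)$, and there are no others.

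Let $R$ be the word of a rational elliptic surface with fibers $3I_3+3I_1$; its projective monodromy group is $\Gamma_0(3)$. The word $R^n$ gives the second passport. Since $\Gamma_0(3)$ is maximal and not normal, conjugating one factor suitably gives the first. So there are exactly two components.

On both components the torsion embeds into the component group $(\Z/2)^2$ of $I_0^*$, and the monodromy is surjective modulo $2$. Hence $A=0$ on both. The two components are algebraically equivalent in the sense of \cite{Sh}, and they are distinguished by an isogeny of degree $3$.
\end{example}

\end{document}
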